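\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Har}{\operatorname{Har}}
\newcommand{\eps}{\epsilon}

\title{Fully Dynamic Submodular Maximization Requires Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully dynamic submodular maximization, an algorithm keeps a high-value set
of at most $k$ elements while elements are inserted and deleted, and it is
charged for its queries to a monotone submodular function. Randomized
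algorithms achieve a $(2+\eps)$-approximation with polylogarithmically many
queries per update. In this paper, we show that these algorithms cannot be
derandomized, even at the price of an arbitrarily large constant in the ratio.
For every constant $\alpha$ and every $k\ge 2\alpha+1$, a deterministic
$\alpha$-approximation on $n$ elements needs $n^{\Omega_\alpha(1)}/k^4$
amortized queries. For fixed $k$, the best ratio achievable deterministically
with $n^{o(1)}$ queries is exactly $k$, which is the ratio of keeping the best
single element. Previous lower bounds, due to Chen and Peng (2022), cover only
ratios below $2$. Our bound allows queries to deleted elements, and it extends
to value estimation and to submodular cover.

The proof transfers the metric-adaptive adversary of Bateni et al.\ (2023) from
$k$-center clustering to submodular functions. The link is a construction that
turns any metric into a submodular function whose value on a set depends only
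on the distances inside that set.

Finally, we consider deterministic algorithms that query only active elements
and have a worst-case guarantee. For these, any ratio
$o((k/\log n)^{1/4})$ requires $\Omega(n/(k^5\log n))$ queries per update.
In that model, recomputing from scratch is optimal up to $\poly(k,\log n)$
factors.
\end{abstract}

\section{Introduction}

Submodular functions model diminishing returns, and maximizing them is a basic
task in combinatorial optimization, data summarization and the analysis of
social networks \cite{NWF78,LB11,KKT03}. In the classical form of the problem,
we have oracle access to a monotone submodular function $f$ on $n$ elements and
seek a set $S$ of at most $k$ elements that maximizes $f(S)$. We call $S$ an
\emph{$\alpha$-approximation} if $f(S)\ge\OPT/\alpha$. The greedy algorithm
achieves the ratio $e/(e-1)$ \cite{NWF78}, and a thresholded variant comes
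within $\eps$ of this ratio using $O(\frac n\eps\log\frac n\eps)$ queries
\cite{BV14}. Both algorithms are deterministic.

When the data changes over time, running such an algorithm after every change
is too expensive. In the \emph{fully dynamic} setting, elements are inserted
and deleted one at a time. The algorithm must always hold a good solution among
the \emph{active} elements, that is, those inserted and not yet deleted. This
setting was introduced by Lattanzi et al.\ \cite{LMN20} and by Monemizadeh
\cite{Mon20}. A $(2+\eps)$-approximation can be maintained with
polylogarithmically many expected amortized queries \cite{LMN20,BBG23}, and
Chen and Peng \cite{CP22} proved that any constant ratio below $2$ requires
polynomially many. Later work reached the ratio $4+\eps$ for matroid
constraints \cite{DFL23,BBG24}, most recently with polylogarithmically many
queries \cite{BGH26}.

All of these algorithms are randomized. They choose their elements at random,
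so that an \emph{oblivious} adversary, which fixes the input in advance, is
unlikely to delete them soon. Without deletions this is unnecessary: Chen and
Peng \cite{CP22} gave a deterministic insertion-only algorithm with ratio
$e/(e-1)+\eps$ and $O(\eps^{-2}\log(k/\eps))$ amortized queries. With
deletions, we know of no published deterministic algorithm that has a constant
ratio and makes $\poly(k,\log n)$ queries per update. We also know of no lower
bound that excludes one with ratio $2$. This leaves the following question.

\begin{center}
\emph{Can a deterministic fully dynamic algorithm maintain a constant-factor
approximation\\ for submodular maximization with $\poly(k,\log n)$ queries per
update?}
\end{center}

\subsection{Our Contributions}

We answer this question in the negative. Our lower bounds are unconditional and
count only oracle queries. Table~\ref{tab:main} compares them with the known
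bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{llccc}
\toprule
 & Type of algorithm & Approx.\ ratio & Queries per update & Source\\
\midrule
Upper & randomized & $2+\eps$ & $\polylog n$ & \cite{LMN20,BBG23}\\
bounds & deterministic, best singleton & $k$ & $1$ & folklore\\
 & deterministic, from scratch & $\frac{e}{e-1}+\eps$ & $O(n\log n)$ & \cite{BV14}\\
\midrule
Lower & randomized & $2-\eps$ & $n^{\tilde\Omega(\eps)}/k^3$ & \cite{CP22}\\
bounds & randomized & $1/0.584$ & $\Omega(n/k^3)$ & \cite{CP22}\\
 & \textbf{deterministic} & any constant $\alpha$ & $n^{\Omega_\alpha(1)}/k^4$ & Cor.~\ref{cor:main}\\
 & \textbf{deterministic}, fixed $k$ & $k-\eps$ & $n^{\Omega_{k,\eps}(1)}$ & Cor.~\ref{cor:main}\\
 & \textbf{deterministic}, worst case, & $o((k/\log n)^{1/4})$ & $\Omega(n/(k^5\log n))$ & Thm.~\ref{thm:worst}\\
 & \quad active queries only & & & \\
\bottomrule
\end{tabular}
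\caption{Bounds for fully dynamic submodular maximization under a cardinality
constraint, for constant $\eps$. The lower bounds are amortized except for the
last one, and they assume that $k$ is large enough for the stated ratio.}
\label{tab:main}
\end{table}

\paragraph{Amortized query complexity.}
Our main theorem holds in a very permissive model. The algorithm may spend its
whole query budget at any moment. It may also query any set, including sets
with elements that are already deleted or not yet inserted.

\begin{theorem}\label{thm:main}
Let $2\le\kappa\le k$ and $q\ge1$ be integers, and let
$\delta=(2\kappa)^{-2\kappa^3q^2}$. Every deterministic algorithm for fully
dynamic submodular maximization with amortized query complexity
$T\le n^{\delta}/(33k^4q^2)$ has approximation ratio at least
$\kappa q/(q+2)$.
\end{theorem}

Different choices of $\kappa$ and $q$ give the following statements.

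\begin{corollary}\label{cor:main}
Consider a deterministic algorithm with amortized query complexity $T$.
\begin{enumerate}
\item If its ratio is at most $\alpha$, where $\alpha\ge2$ and $k\ge2\alpha+1$,
then $T=\Omega(n^{\delta}/k^4)$ for $\delta=2^{-O(\alpha^3\log\alpha)}$.
\item If $k\ge2$ and $\eps>0$ are fixed and its ratio is at most $k-\eps$, then
$T=n^{\Omega(1)}$.
\item If $k\ge 2$ and $\lambda=\log n/\log(kT)\ge4$, then its ratio is
$\Omega(\min\{k,(\log\lambda/\log\log\lambda)^{1/3}\})$.
\end{enumerate}
\end{corollary}

The second item is tight. By subadditivity, the most valuable active element is
a $k$-approximation, and maintaining it takes one query per insertion. So for
fixed $k$ and $n^{o(1)}$ queries, the optimal ratio is at most $2+\eps$ with
randomness and exactly $k$ without it. Since a cardinality constraint is a
special case of a matroid constraint and of a knapsack constraint, the lower
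bound applies to those problems too. In Section~\ref{sec:cor} we extend it to
estimating $\OPT$ and to submodular cover.

We do not claim that the exponent $\delta$ is optimal. When $k$ and $T$ are
polylogarithmic, the third item gives only
$\Omega(\min\{k,(\log\log n/\log\log\log n)^{1/3}\})$, and we do not determine
the true growth rate of the ratio. As with the bounds of \cite{CP22}, the
statements become vacuous once $k$ is a large enough power of $n$.

\paragraph{Worst-case query complexity.}
Our second theorem is much stronger quantitatively, in a narrower model. Here
the query bound must hold for every single update, and the oracle can no longer
be evaluated on an element once its deletion has been processed. This
restriction is natural when deleted data is actually erased.

\begin{theorem}\label{thm:worst}
Let $2\le r\le k$ be integers. Every deterministic active-query algorithm with
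worst-case query complexity $T\le n^{1-1/r}/(400k^5\log n)$ has approximation
ratio at least $\frac18(k/r)^{1/4}$.
\end{theorem}

For $r=\lceil\log n\rceil$ we have $n^{1-1/r}\ge n/2$. Hence, if
$k>(8\alpha)^4\lceil\log n\rceil$, an $\alpha$-approximation needs
$\Omega(n/(k^5\log n))$ queries. Running the algorithm of \cite{BV14} after
each update matches this up to $\poly(k,\log n)$ factors. In particular, for
every constant $\alpha\ge2$ and every polylogarithmic $k$ in this range, the
complexity in this model is $\tilde\Theta(n)$.

\paragraph{Function-adaptive adversaries.}
Bateni et al.\ \cite{BEF23} distinguish adversaries that adapt only the updates
from \emph{metric-adaptive} ones, which also choose the distances as they are
queried. Our adversaries are the analogue of the latter: they choose the
function as it is queried. They see only the queries and the outputs of the
algorithm. Consequently, both theorems also apply to randomized algorithms
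facing such an adversary, provided that the query bound holds on every
execution. To see this, apply the proofs to each fixing of the random bits.

\subsection{Technical Overview}

\subsubsection{The adversary}
A first attempt is to answer every query $Q$ with $\psi(|Q|)$, for a concave
$\psi$ with $\psi(k)$ small, and to reveal a valuable set at the end. An
amortized algorithm defeats this easily. It fixes a set $X$ of size $k-1$ and
queries $X+e$ for all $e$. By submodularity, the answers certify that
$\OPT\le2\psi(k)$, and the certificate stays valid after $X$ is deleted. So an
element that is queried often must gradually become different from the others,
without contradicting any earlier answer.

For distances, the adversary of Bateni et al.\ \cite[Section~9]{BEF23} does
exactly this, and we take its strategy from that work. It records its answers
in a graph of bounded degree. Points of low degree are \emph{open} and are
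treated as mutually adjacent. Points of high degree are \emph{closed}; they
drift away from the open points and get deleted. In the end the algorithm
cannot tell whether the active points are all close together or contain many
points that are far apart.

\subsubsection{From distances to values}
The new ingredient is a way to answer value queries by means of distance
queries. We need a function that is submodular for \emph{every} metric, is
small on sets of small diameter, and is large on sets of distant points. Its
value on $S$ must depend only on the distances inside $S$, because the rest of
the metric is undecided when $S$ is queried.

We start from the quantity that underlies the $k$-center algorithms of
\cite{HS86,BEF23}: the size of an independent set in a threshold graph, counted
up to a bound $\kappa$. The maximum such size is not submodular, as a path on
three vertices shows. We prove, however, that a pair $a,b$ can violate
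submodularity at threshold $\rho$ only if $\rho<d(a,b)\le2\kappa\rho$. If we
average over $J$ thresholds that grow by a factor of $2\kappa$, each pair
therefore violates submodularity by at most $1/J$. Adding a slightly concave
function of $|S|$ removes this error. Truncating the sum makes all large
queries uninformative, so that a value query costs few distance queries.

\subsubsection{The worst-case bound}
Against an active-query algorithm with a worst-case guarantee, the first
attempt does work. The adversary keeps deleting the element of largest degree,
as in the simplified sketch in \cite[Section~1.2.4]{BEF23}. Then no element is
ever queried together with many others. We can thus choose $k$ active elements
whose neighborhoods barely overlap. We give each of them a large marginal value
that fades only when its own neighbors are present. The small overlap keeps
this function close to submodular, and the same repair step finishes the proof.

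\subsection{Other Related Work}

\paragraph{Deterministic lower bounds.}
Adversaries that build a graph while answering distance queries were used
earlier by Chang \cite{Cha15} for metric $1$-median. Costa and Farokhnejad
\cite{CF25} adapted the adversary of \cite{BEF23} to static $k$-median. Indyk
et al.\ \cite{IMMM14} showed that small composable core-sets for coverage lose
a factor polynomial in $k$. This obstructs dynamic algorithms based on merging
core-sets, but not general ones. In the static setting, several randomized
algorithms for submodular maximization have been derandomized \cite{BF15,BF24}.

\paragraph{Other dynamic submodular problems.}
For submodular cover, Banihashem et al.\ \cite{BGH24} gave a randomized
bicriteria algorithm with polylogarithmic query complexity. Hajiaghayi
\cite{Haj26} studies unconstrained maximization, and also distinguishes
algorithms that query inactive elements from those that do not. D\"utting et
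al.\ \cite{DFL26} bound the number of changes to the solution rather than the
number of queries.

\section{Preliminaries}\label{sec:prelim}

Throughout, $U$ is a ground set of $n$ elements and $\log$ is the binary
logarithm. We write $S+a$ for $S\cup\{a\}$ and $x_+$ for $\max\{x,0\}$. For a
set function $f$ and distinct $a,b\notin S$, let
\[
\partial_af(S)=f(S+a)-f(S),\qquad
\partial_{ab}f(S)=\partial_af(S+b)-\partial_af(S).
\]
The second quantity is symmetric in $a$ and $b$. We call $f$ \emph{valid} if
$f(\emptyset)=0$ and $f$ is monotone and submodular. The last two properties
are equivalent to $\partial_af\ge0$ and $\partial_{ab}f\le0$ everywhere.

Metrics may take the value $\infty$. For a graph $H$ on $U$, we denote its
shortest path metric by $d_H$.

\paragraph{The dynamic model.}
The algorithm knows $U$ and $k$, and it has an oracle that returns exact values
of a valid function $f$. The active set $V$ is initially empty. Each element is
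inserted at most once and deleted at most once, so there are at most $2n$
updates. After each update the algorithm outputs $S\subseteq V$ with
$|S|\le k$. It has ratio $\alpha$ if always $f(S)\ge\OPT/\alpha$, where $\OPT$
is the largest value of a set of at most $k$ active elements.

Let $T$ be a positive integer, which may depend on $n$ and $k$. The algorithm
has \emph{amortized query complexity} $T$ if it makes at most $2nT$ queries in
total, including preprocessing, for every valid $f$ and every update sequence.
The usual guarantee of at most $tT$ queries during the first $t$ updates
implies this. The algorithm has \emph{worst-case query complexity} $T$ if it
makes at most $T$ queries during each update. It is an \emph{active-query}
algorithm if it queries only during updates, and each query consists of
elements that are active immediately before or immediately after that update.

\paragraph{Repairing approximate submodularity.}
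Both lower bounds use the next lemma, which combines two known devices. Adding
a concave term to restore submodularity appears, in various forms, in
\cite{MSV08,Von13,CDK22}. Adding a small slope and truncating, so that large
queries reveal nothing, is used in \cite{CP22}.

\begin{lemma}\label{lem:repair}
Let $\mu,\eta\ge0$, and let $F:2^U\to\mathbb R_{\ge0}$ satisfy
$F(\emptyset)=0$, $\partial_aF\ge-\mu$ and $\partial_{ab}F\le\eta$ everywhere.
Let $L$ be a positive integer and let $0\le K\le\eta L^2/2$. Define
\[
g(s)=\sum_{i=0}^{\min\{s,L\}-1}\bigl(\mu+\eta(L-i)\bigr),\qquad
f(S)=\min\{K,\;F(S)+g(|S|)\}.
\]
Then $f$ is valid, $f(S)=K$ whenever $|S|\ge L$, and
$f(S)\le F(S)+(\mu+\eta L)|S|$ for all $S$.
\end{lemma}

\begin{proof}
The upper bound and $f(\emptyset)=0$ are immediate. If $|S|\ge L$, then
$g(|S|)\ge\eta L(L+1)/2\ge K$. As $F\ge0$, this gives $f(S)=K$ and
$\partial_af(S)=0$.

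Let $h(S)=F(S)+g(|S|)$. If $|S|\le L-1$, then
$\partial_ah(S)\ge\eta(L-|S|)\ge0$, and therefore
\begin{equation}\label{eq:cap}
\partial_af(S)=\min\{\partial_ah(S),\;(K-h(S))_+\}\ge0 .
\end{equation}
So $f$ is monotone. If $|S|\ge L-1$, then $f$ equals $K$ on $S+a$, $S+b$ and
$S+a+b$, so $\partial_{ab}f(S)=f(S)-K\le0$. If $|S|\le L-2$, then
$\partial_{ab}h(S)\le\eta-\eta=0$ and $h(S+b)\ge h(S)$. Thus neither term of
the minimum in \eqref{eq:cap} increases when $S$ is replaced by $S+b$. Hence
$\partial_{ab}f(S)\le0$ in this case as well.
\end{proof}

\section{From Metric Spaces to Submodular Functions}\label{sec:embed}

In this section we build the function that lets the adversary answer value
queries through distances. Fix integers $\kappa\ge2$ and $q\ge1$, and set
\begin{equation}\label{eq:params}
L=2\kappa^2q,\qquad J=2\kappa^3q^2,\qquad R=(2\kappa)^{J-1}.
\end{equation}

\begin{theorem}\label{thm:embed}
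To every metric $d$ on $U$ one can assign a valid function
$\varphi_d:2^U\to[0,\kappa]$ with the following properties.
\begin{enumerate}
\item[(a)] If $|S|\ge L$, then $\varphi_d(S)=\kappa$. If two metrics $d,d'$
agree on all pairs in $S$, then $\varphi_d(S)=\varphi_{d'}(S)$.
\item[(b)] If all distances in $S$ are at most $1$, then
$\varphi_d(S)\le1+|S|/(q\kappa)$.
\item[(c)] If $S$ contains $\kappa$ points at pairwise distance more than $R$,
then $\varphi_d(S)=\kappa$.
\end{enumerate}
\end{theorem}

The building block is the following quantity.

\begin{definition}[Bounded packing number]
For $\rho>0$, the \emph{$\rho$-threshold graph} joins two distinct points if
their distance is at most $\rho$. For $S\subseteq U$, let $p_\rho(S)$ be the
minimum of $\kappa$ and the size of a largest subset of $S$ that is independent
in this graph.
\end{definition}

Adding a point increases $p_\rho$ by $0$ or $1$. So $p_\rho$ is monotone and
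$\partial_{ab}p_\rho\le1$. The key fact is that a positive value of
$\partial_{ab}p_\rho(S)$ confines $\rho$ to a window that does not depend on
$S$.

\begin{lemma}\label{lem:window}
If $\partial_{ab}p_\rho(S)>0$, then $\rho<d(a,b)\le2\kappa\rho$.
\end{lemma}

\begin{proof}
All first differences of $p_\rho$ are $0$ or $1$. The hypothesis therefore
forces $\partial_ap_\rho(S+b)=1$ and $\partial_ap_\rho(S)=0$. By symmetry,
$\partial_bp_\rho(S)=0$. So for some integer $x$,
\[
p_\rho(S)=p_\rho(S+a)=p_\rho(S+b)=x,\qquad p_\rho(S+a+b)=x+1\le\kappa .
\]
Since $x<\kappa$, neither $S+a$ nor $S+b$ contains an independent set of size
$x+1$. Take independent sets $I\subseteq S+a+b$ of size $x+1$ and
$I'\subseteq S$ of size $x$. Then $I$ contains both $a$ and $b$, which proves
$d(a,b)>\rho$.

Consider the threshold graph induced on $I\cup I'$, and let $C$ be the
connected component of $a$. Suppose that $b\notin C$. There are no edges
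between $C$ and the rest of $I\cup I'$, so the two sets
\[
(I\cap C)\cup(I'\setminus C)\subseteq S+a,\qquad
(I\setminus C)\cup(I'\cap C)\subseteq S+b
\]
are independent. Their sizes add up to $2x+1$. One of them thus has size at
least $x+1$, a contradiction. Hence $b\in C$. Since $|C|\le2x+1<2\kappa$, a
path with fewer than $2\kappa$ edges joins $a$ to $b$. The triangle inequality
now gives $d(a,b)\le2\kappa\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $\rho_j=(2\kappa)^j$ for $j=0,\dots,J-1$, and define
\[
F(S)=\frac1J\sum_{j=0}^{J-1}p_{\rho_j}(S).
\]
This function is monotone and $F(\emptyset)=0$. The intervals
$(\rho_j,2\kappa\rho_j]$ are disjoint. By Lemma~\ref{lem:window}, for any
$S,a,b$ at most one index $j$ has $\partial_{ab}p_{\rho_j}(S)>0$. Hence
$\partial_{ab}F\le1/J$.

Let $\varphi_d$ be the function given by Lemma~\ref{lem:repair} with $\mu=0$,
$\eta=1/J$ and $K=\kappa$. The lemma applies because $L^2/(2J)=\kappa$.
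Property (a) holds because $F(S)$ depends only on the distances in $S$. If all
these distances are at most $1=\rho_0$, then $F(S)\le1$. Together with
$\eta L=1/(q\kappa)$, this gives (b). If $S$ contains $\kappa$ points at
pairwise distance more than $R=\rho_{J-1}$, then $F(S)=\kappa$, which gives
(c).
\end{proof}

\section{Lower Bound for Amortized Query Complexity}\label{sec:amortized}

We now prove Theorem~\ref{thm:main}. Fix $k\ge\kappa$ and a deterministic
algorithm with amortized query complexity $T$. We keep the parameters of
\eqref{eq:params} and set
\[
c=\lfloor k/\kappa\rfloor,\qquad D=8c^2L^2T .
\]
Assume $n\ge c$, and split $U$ into groups $U_1,\dots,U_c$ of size at least
$\lfloor n/c\rfloor\ge n/(2c)$ each. The groups allow $k$ to be much larger
than $\kappa$. Every graph $H$ on $U$ defines a function
\[
f_H(S)=\sum_{i=1}^c\varphi_{d_H}(S\cap U_i),
\]
which is valid because each summand is.

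\subsection{Strategy of the Adversary}

The rule for distances below is that of \cite[Section~9]{BEF23}, simplified by
using a fixed degree threshold and allowing infinite distances. We prove
everything we need about it.

The adversary keeps a graph $G$ on $U$, which initially has no edges. A vertex
is \emph{open} if its degree in $G$ is less than $D$, and \emph{closed}
otherwise. Let $G^+$ be $G$ together with all edges between open vertices. We
call a graph $H$ \emph{admissible} if $G\subseteq H\subseteq G^+$.

\paragraph{Fixing a distance.}
To \emph{fix} a pair $u,v$, the adversary records the value $d_{G^+}(u,v)$. If
this value is finite, it chooses a shortest $u$--$v$ path in $G^+$ and adds the
edges of this path to $G$.

\begin{lemma}\label{lem:metric}
Fixing a pair adds at most one edge to $G$, and the maximum degree of $G$ never
exceeds $D$. At any time, if $H$ is admissible, then $d_H$ agrees with all
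values recorded so far.
\end{lemma}

\begin{proof}
An edge of $G^+$ that is not in $G$ joins two open vertices. A path with two
such edges has at least three open vertices. The first and last of them are
adjacent in $G^+$, so the path is not shortest. Hence at most one edge is
added, and its endpoints have degree less than $D$ beforehand.

Over time $G$ only gains edges. In contrast, $G^+$ never gains an edge, since
each edge added to $G$ was already in $G^+$ and the set of open vertices only
shrinks. Suppose the value $x$ was recorded for $u,v$. The graph $H$ is
contained in the graph $G^+$ of that time, so $d_H(u,v)\ge x$. If $x$ is
finite, then $H\supseteq G$ contains the chosen path, so $d_H(u,v)\le x$.
\end{proof}

\paragraph{Answering a query.}
Given a query $Q$, the adversary goes through the groups with
$|Q\cap U_i|<L$ and fixes all pairs in $Q\cap U_i$, one after the other. It
then returns $f_G(Q)$. This adds at most $cL^2/2$ edges. By
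Lemma~\ref{lem:metric} and Theorem~\ref{thm:embed}(a), the answer equals
$f_H(Q)$ for every graph $H$ that is admissible at this or any later time.

\paragraph{Choosing the updates.}
The adversary first inserts all $n$ elements. From then on, each time the
algorithm finishes an update, the adversary checks whether some active element
is closed. If so, it deletes one such element. Otherwise the game ends. The
game thus ends after at most $2n$ updates.

\subsection{Analysis of the Game}

\begin{lemma}\label{lem:game}
At the end of the game, the following hold.
\begin{enumerate}
\item For every admissible $H$, the algorithm, run on the fixed function $f_H$
and the update sequence of the game, makes the same queries and produces the
same outputs as in the game.
\item All active elements are open, and each group contains at least $n/(4c)$
of them.
\end{enumerate}
\end{lemma}

\begin{proof}
All answers are values of $f_H$ and the algorithm is deterministic, so the
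first claim follows by induction on the steps of the run. The same argument
applies at any earlier moment, with the graph $G$ of that moment as $H$. In
particular, the algorithm never asks more than $2nT$ queries in the game, as it
would otherwise exceed its budget on a valid input.

It follows that $G$ has at most $nTcL^2$ edges. The number of closed vertices
is then at most $2nTcL^2/D=n/(4c)$. Only closed vertices are deleted, and each
group has at least $n/(2c)$ elements, so at least $n/(4c)$ remain active in
each group. The stopping rule guarantees that all active elements are open.
\end{proof}

The adversary can now make any small set of active elements poor while keeping
the optimum large.

\begin{lemma}\label{lem:hard}
Let $s\ge1$ be an integer with $4k(D+s)^R\le n$. Let $S$ be any set of at most
$s$ elements that are active at the end of the game. Then there are an
admissible graph $H$ and a set $O$ of $c\kappa\le k$ active elements such that
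\[
f_H(S)\le c+\frac{|S|}{q\kappa}\qquad\text{and}\qquad f_H(O)=c\kappa .
\]
\end{lemma}

\begin{proof}
Let $H$ be $G$ together with a clique on $S$. All elements of $S$ are open, so
$H$ is admissible. Applying Theorem~\ref{thm:embed}(b) in each group gives the
bound on $f_H(S)$.

The maximum degree of $H$ is at most $D+s-1$. So a ball of radius $R$ has at
most $(D+s)^R\le n/(4k)$ vertices. In each group, choose active elements one at
a time, each at distance more than $R$ from those already chosen in that group.
While fewer than $\kappa$ have been chosen, fewer than
$\kappa n/(4k)\le n/(4c)$ elements are excluded. By Lemma~\ref{lem:game}, we
can therefore choose $\kappa$ elements in every group. Let $O$ be the set of
all chosen elements. Theorem~\ref{thm:embed}(c) gives $f_H(O)=c\kappa$.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $cL\le2k\kappa q\le2k^2q$, and therefore
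\[
D+k\le33k^4q^2T\le n^\delta .
\]
Also $4k\le33k^4q^2T\le n^\delta$, so in particular $n\ge c$. Since
$R+1\le(2\kappa)^J=1/\delta$, we obtain $4k(D+k)^R\le n^{\delta(R+1)}\le n$.

Apply Lemma~\ref{lem:hard} with $s=k$ to the last output $S$ of the algorithm.
By Lemma~\ref{lem:game}, the algorithm also outputs $S$ when it is run on
$f_H$. For this function $\OPT\ge c\kappa$. On the other hand,
$k/\kappa<c+1\le2c$ gives
\[
f_H(S)\le c+\frac{k}{q\kappa}\le c\Bigl(1+\frac2q\Bigr).
\]
The ratio is thus at least $\kappa/(1+2/q)=\kappa q/(q+2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first item, take $q=2$ and $\kappa=\lfloor2\alpha\rfloor+1\le k$. Then
$\kappa q/(q+2)=\kappa/2>\alpha$, so $T>n^\delta/(132k^4)$ with
$\delta=(2\kappa)^{-8\kappa^3}$. For the second, take $\kappa=k$ and
$q=\lceil2k/\eps\rceil$. Then $\kappa q/(q+2)=k-2k/(q+2)>k-\eps$.

For the third, take $q=2$. As $k\ge2$, we have
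$132k^4T\le(kT)^{12}=n^{12/\lambda}$. So Theorem~\ref{thm:main} gives a ratio
of at least $\kappa/2$ whenever $2\le\kappa\le k$ and
$12(2\kappa)^{8\kappa^3}\le\lambda$. The last inequality holds for every
$\kappa\ge2$ that is at most a sufficiently small constant times
$(\log\lambda/\log\log\lambda)^{1/3}$. If there is no such $\kappa$, the
claimed bound is $\Omega(1)$ and holds trivially.
\end{proof}

\subsection{Corollaries for Value Estimation and Submodular Cover}\label{sec:cor}

The game does not depend on what the algorithm outputs, so it applies to other
tasks as well.

\begin{corollary}
Theorem~\ref{thm:main} also holds for algorithms that output only a number $z$
with $\OPT/\alpha\le z\le\OPT$, where $\alpha$ is the approximation ratio.
\end{corollary}

\begin{proof}
Under $G^+$, all active elements are at distance at most $1$ from each other.
So Theorem~\ref{thm:embed}(b) gives $\OPT\le c(1+2/q)$ for $f_{G^+}$.
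Lemma~\ref{lem:hard} with $s=k$ and $S=\emptyset$ gives an admissible $H$ for
which $\OPT\ge c\kappa$. The final output $z$ is the same for both functions.
Hence $c\kappa/\alpha\le z\le c(1+2/q)$.
\end{proof}

In \emph{submodular cover} with unit costs, the goal is a smallest set
$S\subseteq V$ with $f(S)=f(V)$. An \emph{$(\alpha,\beta)$-approximation} is a
set $S\subseteq V$ with $f(S)\ge f(V)/\beta$ whose size is at most $\alpha$
times the optimum.

\begin{corollary}
For all fixed integers $\alpha,\beta\ge1$, every deterministic algorithm that
maintains an $(\alpha,\beta)$-approximation for submodular cover has amortized
query complexity $n^{\Omega(1)}$.
\end{corollary}

\begin{proof}
Play the game with $k=\kappa=\beta(\alpha+2)$ and $q=1$, so that $c=1$. Let
$s=\alpha\kappa$, and suppose that $T\le n^{1/R}/(4\kappa(8L^2+s))$. Then
$4k(D+s)^R\le n$. Let $S$ be the last output. Apply Lemma~\ref{lem:hard} to $S$
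if $|S|\le s$, and to the empty set otherwise. Since $f_H\le\kappa$, we get
$f_H(V)=f_H(O)=\kappa$, so the optimal cover has size at most $\kappa$. If
$|S|>s$, then $S$ is too large. Otherwise
$f_H(S)\le1+\alpha<\kappa/\beta$, and its value is too small.
\end{proof}

\section{Lower Bound for Worst-Case Query Complexity}\label{sec:worst}

In this section we prove Theorem~\ref{thm:worst}. Fix $2\le r\le k$ and a
deterministic active-query algorithm with worst-case query complexity
$T\le n^{1-1/r}/(400k^5\log n)$. The parameters of the previous sections are no
longer used. We set
\[
t=(k/r)^{1/4},\qquad m=k/t,\qquad L=\lceil kt\rceil .
\]
Then $t\ge1$, $m\ge1$ and $L\le2kt$, and hence $L^2\le4k^3$.

\subsection{The Hard Functions}

For $y\ge0$ let $w(y)=((1-y/m)_+)^2$. This function is nonincreasing. Its
derivative has absolute value at most $2/m$ and is $(2/m^2)$-Lipschitz.
Therefore
\begin{equation}\label{eq:w}
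-\frac2m\le w(y+1)-w(y)\le0,\qquad w(y+2)-2w(y+1)+w(y)\le\frac2{m^2}.
\end{equation}
Let $W(x)=\sum_{i=0}^{x-1}w(i)$. We have
$W(x)\le1+\int_0^mw(y)\,dy=1+m/3$.

Let $G$ be a graph on $U$, and write $N(v)$ for the set of neighbors of $v$. We
call $O\subseteq U$ \emph{scattered} if it is independent in $G$ and every
vertex has at most $r$ neighbors in $O$. For a scattered set $O$, define
\[
F_O(S)=W(|S\setminus O|)+\sum_{o\in S\cap O}w(|N(o)\cap S|).
\]

\begin{lemma}\label{lem:planted}
For every scattered set $O$ there is a valid function $f_O$ with the following
properties.
\begin{enumerate}
\item The function $f_\emptyset$ does not depend on $G$.
\item If $|Q|\ge L$ or $Q$ is a clique in $G$, then $f_O(Q)=f_\emptyset(Q)$.
\item If $|O|=k$, then $f_O(O)=k$.
\item If $|S|\le k$ and $S\cap O=\emptyset$, then $f_O(S)\le8k/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $F_O\ge0$ and $F_O(\emptyset)=0$. We bound the differences of $F_O$
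using \eqref{eq:w} and the fact that no neighborhood $N(o)$ meets $O$.

If $a\in O$, then $\partial_aF_O(S)=w(|N(a)\cap S|)\ge0$. If $a\notin O$, then
adding $a$ does not decrease the term $W$. It changes at most $r$ of the other
terms, each by at most $2/m$. So $\partial_aF_O\ge-2r/m$ in both cases.

If $a\in O$, then $\partial_aF_O(S)=w(|N(a)\cap S|)$ is nonincreasing in $S$,
so $\partial_{ab}F_O\le0$. The case $b\in O$ is symmetric. If $a,b\notin O$,
then the term $W$ contributes at most $0$ to $\partial_{ab}F_O$, because $w$ is
nonincreasing. The term of $o$ contributes only if both $a$ and $b$ lie in
$N(o)$, and then it contributes at most $2/m^2$. There are at most $r$ such
elements $o$. So $\partial_{ab}F_O\le2r/m^2$ in all cases.

Let $f_O$ be the function given by Lemma~\ref{lem:repair} with $\mu=2r/m$,
$\eta=2r/m^2$ and $K=k$. The lemma applies because $\eta L^2/2\ge rt^4=k$.
The first property holds since $F_\emptyset(S)=W(|S|)$.

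For the second, both functions equal $k$ if $|Q|\ge L$. A clique $Q$ contains
at most one element of $O$. If it contains none, then $F_O(Q)=W(|Q|)$. If it
contains $o$, then all its other elements lie in $N(o)$, and
\[
F_O(Q)=W(|Q|-1)+w(|Q|-1)=W(|Q|).
\]
In both cases $F_O(Q)=F_\emptyset(Q)$, and hence $f_O(Q)=f_\emptyset(Q)$.

The third property follows from $F_O(O)=k\,w(0)=k$. For the fourth, we have
$\mu=2/t^3\le2/t$ and $\eta L\le4rt^3/k=4/t$. Lemma~\ref{lem:repair} and
$k/t\ge1$ then give
\[
f_O(S)\le1+\frac{k}{3t}+\frac{6k}t\le\frac{8k}t.\qedhere
\]
\end{proof}

\subsection{Strategy of the Adversary}

The adversary answers all queries according to $f_\emptyset$. It keeps a graph
$G$ on $U$, initially without edges, and it adds a clique on $Q$ for each query
$Q$ with $|Q|<L$. The game has $\lfloor n/2\rfloor$ rounds. In each round the
adversary inserts two new elements and then deletes an active element of
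largest degree.

The next proof is the standard analysis of the greedy strategy in the cup game,
due to Dietz and Sleator \cite{DS87}.

\begin{lemma}\label{lem:cups}
At the end of the game, the maximum degree $\Delta$ of $G$ over all of $U$
satisfies $\Delta+1\le n^{1-1/r}/(8k^2)$.
\end{lemma}

\begin{proof}
Define the \emph{level} of an element to be its degree until it is chosen for
deletion, and $0$ afterwards. Elements not yet inserted have level $0$. Hence
each deletion resets a largest level to $0$. At most three updates are
processed before the first reset, between two consecutive resets, and after the
last reset. In each of these periods the sum of all degrees grows by at most
$p=3TL^2$.

Let $\Har(j)=\sum_{i=1}^j1/i$. We claim that initially, and right after every
reset, the sum of the $j$ largest levels is at most
\[
B_j=pj\,(1+\Har(n)-\Har(j))\qquad\text{for all }1\le j\le n .
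\]
This is clear initially. Suppose it holds at the start of a period, and let
$j<n$. Just before the next reset, the $j+1$ largest levels sum to at most
$B_{j+1}+p$. The reset removes the largest of them. So afterwards the $j$
largest levels sum to at most $\frac j{j+1}(B_{j+1}+p)=B_j$. For $j=n$, the sum
after the reset is at most $(1-\frac1n)(pn+p)\le pn=B_n$. This proves the
claim.

It follows that no level ever exceeds $B_1+p=p(\Har(n)+1)$. Once an element has
been chosen for deletion, it can be queried only during that deletion, so its
degree grows by at most $p$ more. Using $\Har(n)+2\le\ln n+3\le4\log n$, we
conclude that
\[
\Delta+1\le4p\log n+1\le49k^3T\log n\le\frac{n^{1-1/r}}{8k^2}.\qedhere
\]
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Let $S$ be the last output of the algorithm, and let $A$ be the set of active
elements outside $S$. Since $T\ge1$, we have $n\ge400k^5$, and so
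$|A|\ge\lfloor n/2\rfloor-k\ge n/4$.

Draw $k$ elements from $A$ independently and uniformly. By
Lemma~\ref{lem:cups}, one draw is equal or adjacent to a given vertex with
probability at most
\[
\theta=\frac{4(\Delta+1)}n\le\frac{n^{-1/r}}{2k^2}.
\]
So some two draws are equal or adjacent with probability at most
$k^2\theta/2\le1/4$. Some vertex is adjacent to at least $r+1$ draws with
probability at most $n(k\theta)^{r+1}\le(2k)^{-(r+1)}\le1/4$. Hence $A$
contains a scattered set $O$ of size $k$.

Every query of the game has size at least $L$ or is a clique in $G$. By
Lemma~\ref{lem:planted}, all answers are therefore values of $f_O$. When the
algorithm is run on $f_O$ with the update sequence of the game, it thus outputs
$S$ again. For this function $\OPT\ge f_O(O)=k$, while $f_O(S)\le8k/t$. The
approximation ratio is at least $t/8=\frac18(k/r)^{1/4}$.
\end{proof}

\end{document}
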